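\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\law}{\stackrel{\mathcal L}{\to}}
\newcommand{\Nor}{\mathcal N}

\title{Additive functionals on Catalan trees:\\ a criterion for asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Additive functionals measure the cost of recursive algorithms on trees. We consider the functional $X_n$ induced by an \emph{arbitrary} nonconstant real toll sequence on a uniformly random binary tree with $n$ nodes. We prove that $X_n$ is asymptotically normal, with some centering and some nondecreasing norming, if and only if $\Var X_n/n$ is slowly varying. All moments then converge. If $X_n$ is only assumed to be asymptotically normal when standardized by its mean and variance, slow variation still follows outside a set of integers of density zero, and this set cannot be dispensed with.

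For monotone tolls the criterion is explicit: the square of the last dyadic increment must be negligible in the sum of the squares of the dyadic increments. This answers a question of Fill and Kapur. We also prove asymptotic normality for the class of tolls for which they predicted it, and correct the predicted variance.
\end{abstract}

\section{Introduction}

\subsection{Background}

Give each node of a binary tree the cost $t_k$, where $k$ is the number of nodes in the subtree rooted there. The total cost is the \emph{additive functional} induced by the \emph{toll sequence} $(t_k)_{k\ge1}$. Let $X_n$ be its value on a uniformly random binary tree with $n$ nodes (the \emph{Catalan model}), and write
\[
\mu_n:=\E X_n,\qquad v_n:=\Var X_n,\qquad Y_n:=(X_n-\mu_n)/\sqrt{v_n}.
\]
A constant toll makes $X_n$ deterministic. We exclude this case throughout.

Kapur \cite[Chapters 7 and 8]{K}, in joint work with Fill \cite{FK}, found the limit laws for $t_n=n^\alpha$, $\alpha>0$, and proved a central limit theorem for the shape functional, $t_n=\ln n$. Section~8.5 of \cite{K} (see also \cite[Section 5]{FK}) asks where normal behavior ends. It predicts, on heuristic grounds, that if $t_n=t(n)$ with $xt'(x)$ slowly varying, then $X_n$ is asymptotically normal with variance
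\begin{equation}\label{pred}
8(1-\ln2)\,[nt'(n)]^2\,n\ln n .
\end{equation}

Later work treats conditioned Galton--Watson trees, which include Catalan trees. For tolls depending only on size, Janson's central limit theorem \cite{J} requires $t_n\to0$ and $\sum|t_n|/n<\infty$. Large tolls are studied in \cite{DDS,ADN}. Fill and Janson \cite{FJ} treat $t_n=n^\alpha$ for complex $\alpha$ with $\operatorname{Re}\alpha\ne0$, and Fill, Janson, and Wagner \cite{FJW} prove normality for imaginary $\alpha$ and for $\ln n$. These results concern particular tolls or give sufficient conditions. We stay with Catalan trees, but we allow every toll and obtain a necessary and sufficient condition.

The idea that near-linearity of the mean and variance should signal normality is due to Pittel \cite{P}, who proposed it as a heuristic principle. In our setting it becomes an equivalence involving only the variance.

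\subsection{Main results}

\begin{theorem}\label{main}
For any nonconstant real toll sequence the following are equivalent.
\begin{enumerate}[(a)]
\item The sequence $v_n/n$ is slowly varying.
\item There are reals $a_n$ and a nondecreasing sequence $s_n>0$ such that $(X_n-a_n)/s_n\law\Nor(0,1)$.
\end{enumerate}
In that case $s_n^2\sim v_n$, and $Y_n\law\Nor(0,1)$ with convergence of all moments.
\end{theorem}

One would like to replace (b) by $Y_n\law\Nor(0,1)$. The resulting statement is false, but only on account of a sparse set of $n$.

\begin{theorem}\label{conv}
\begin{enumerate}[(a)]
\item If $Y_n\law\Nor(0,1)$, then the nondecreasing sequence $S_n$ defined at \eqref{var} is slowly varying, and $v_n\sim nS_n$ as $n\to\infty$ outside a set of density zero.
\item There is a toll for which $Y_n\law\Nor(0,1)$ but $v_n/n$ is not slowly varying.
\end{enumerate}
\end{theorem}

For monotone tolls no exceptional set occurs, and the criterion can be read off the toll.

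\begin{theorem}\label{mono}
Let $(t_n)$ be monotone and nonconstant. Then $Y_n\law\Nor(0,1)$ if and only if
\begin{equation}\label{feller}
(t_{2^{i+1}}-t_{2^i})^2=o\Bigl(\sum_{l=0}^i(t_{2^{l+1}}-t_{2^l})^2\Bigr)\qquad\text{as }i\to\infty .
\end{equation}
This is also equivalent to the conditions of Theorem~\ref{main}.
\end{theorem}

Thus every bounded monotone toll gives a normal limit, as does $\exp((\ln n)^c)$ for $0<c<1$, while $n^\alpha$ with $\alpha>0$ does not. Order of growth does not decide the matter: \eqref{feller} fails for
\[
t_n=\ln n+\sum_{k\ge0:\,2^{2^k}\le n}2^{k/2}=\ln n+O(\sqrt{\ln n}).
\]

The last theorem covers the class proposed in \cite{K,FK}. Here $\beta_k$ is the $k$th Catalan number.

\begin{theorem}\label{slow}
Suppose $n(t_n-t_{n-1})\sim\Lambda(n)$ with $\Lambda>0$ slowly varying, and let $C_0:=\sum_{k\ge1}t_k\beta_k4^{-k}$. Then $\mu_n=C_0n-(2+o(1))\sqrt{\pi n}\,\Lambda(n)$, and
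$(X_n-C_0n)/\sqrt{v_n}\law\Nor(0,1)$ with convergence of all moments. If $\sum\Lambda^2(k)/k<\infty$, then $v_n/n$ has a finite positive limit. Otherwise
\[
v_n\sim8(1-\ln2)\,n\sum_{k\le n}\frac{\Lambda^2(k)}k .
\]
\end{theorem}

For $\Lambda\equiv1$ this is Kapur's theorem on the shape functional. For $t_n=(\ln n)^2$ it shows that \eqref{pred} is too large by a factor of $3$.

\subsection{Roadmap}

Singularity analysis is not available for an arbitrary toll. In Section~\ref{s:prelim} we show instead that the variance controls the oscillation of the mean. In Section~\ref{s:clt} this leads, through the John--Nirenberg inequality, to a moment bound valid for all tolls and then to the central limit theorem. Section~\ref{s:nec} proves the converses by examining the quadratic recurrence for the characteristic functions at large arguments. Section~\ref{s:app} treats specific tolls and gives the counterexample.

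\section{Additive tree functionals}\label{s:prelim}

\subsection{Notation and definitions}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The constant is absolute unless we say otherwise. The \emph{size} of a node is the number of nodes in its subtree, and its \emph{split} is the pair of sizes of its left and right subtrees. We set $X_0:=0$. The sequences
\[
u_n:=\binom{2n}n4^{-n}\sim(\pi n)^{-1/2},\qquad b_n:=\frac{\beta_n}{4^n}=\frac{u_n}{n+1}
\]
are decreasing and satisfy
\[
\sum_{n\ge0}u_nz^n=(1-z)^{-1/2},\qquad \sum_{k=0}^nu_ku_{n-k}=1,\qquad \sum_{k\ge n}b_k=2u_n .
\]
A node of size $n$ has split $(J,n-1-J)$, where
\[
p_{n,j}:=\mathbf P(J=j)=\frac{b_jb_{n-1-j}}{4b_n}\asymp\bigl(1+\min\{j,n-1-j\}\bigr)^{-3/2},\qquad p_{n,j}\ge\frac{b_j}4 .
\]
Given the split, the two subtrees are independent and uniform.

Removing a subtree of size $k\ge1$ leaves a tree with $n-k$ nodes, one of whose $n-k+1$ empty subtrees is marked. Hence the expected number of nodes of size $k$ is
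\begin{equation}\label{w}
w_{n,k}=\frac{(n-k+1)\beta_{n-k}\beta_k}{\beta_n}=\frac{b_ku_{n-k}}{b_n}.
\end{equation}
Put $\Delta(i,j):=\mu_i+\mu_j-\mu_{i+j}$ and $r_n:=\Var\Delta(J,n-1-J)$, with $r_0:=0$. By the law of total variance, $v_n$ is the mean of the functional with toll $(r_k)$. We record this and define $S_n$:
\begin{equation}\label{var}
v_n=\sum_{k=1}^nw_{n,k}r_k,\qquad S_n:=\sum_{k=1}^nb_kr_k .
\end{equation}

\subsection{Transfer estimates}

\begin{lemma}\label{basic}
For $1\le L\le n$:
\begin{enumerate}[(a)]
\item $v_n\ge(n+1)S_n$, and $\displaystyle\sum_{k=0}^nu_ku_{n-k}\frac{v_k}{k+1}=S_n$;
\item $\sum_{k\le n}b_kv_k\lesssim\sqrt n\,S_n$ and $\sum_{k\le n}v_k\lesssim n^2S_n$;
\item $\sum_{k=n-L}^nr_k\lesssim\sqrt L\,v_n$ and $\sum_{k=n-L}^nv_k\lesssim Lv_n$;
\item $\sum_jp_{n,j}\Delta(j,n-1-j)^2\le5r_n$ and $|t_n-\mu_n+\mu_{n-1}|\le2\sqrt{r_n}$.
\end{enumerate}
\end{lemma}

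\begin{proof}
The inequality in (a) holds because $w_{n,k}\ge(n+1)b_k$. By \eqref{var},
$\sum b_nv_nz^n=(1-z)^{-1/2}\sum b_nr_nz^n$. Multiplying by $(1-z)^{-1/2}$ gives the identity in (a). Part (b) follows from it, since $u_{n-k}\ge u_n$ and $b_k\ge b_n$.

The first bound in (c) follows from $w_{n,k}\ge u_{n-k}$. For the second,
\[
b_n\sum_{k=n-L}^nv_k\le\sum_{i\le n}b_ir_i\sum_{k=\max\{i,n-L\}}^nu_{k-i}\lesssim L\sum_{i\le n}b_ir_iu_{n-i}=Lb_nv_n .
\]
Finally, $\Delta(J,n-1-J)$ has mean $\mu_n-t_n-\mu_{n-1}$ and vanishes with probability at least $1/4$. So the square of its mean is at most $4r_n$, which proves (d).
\end{proof}

By (d), $r\equiv0$ forces $\mu$ to be linear and the toll to be constant. Thus $S_n>0$ for large $n$, and $\liminf v_n/n>0$.

\subsection{Near-linearity of the mean}

\begin{lemma}\label{slope}
For each $n\ge2$ there is a real $\kappa$ such that $\sum_{j\le L}(\mu_j-\kappa j)^2\lesssim L^2S_n$ for all $1\le L<n$.
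\end{lemma}

\begin{proof}
We use the differencing that solves the Quicksort recurrence. For $k\ge1$ let
\[
A_k:=\frac2{k(k+1)}\sum_{i\le k}\mu_i,\qquad \delta_k:=\frac1{k+1}\sum_{i=0}^k\Delta(i,k-i)=kA_k-\mu_k .
\]
Lemma~\ref{basic}(d) gives $\delta_k^2\lesssim\sqrt k\,r_{k+1}$, so $\sum_{1\le k<n}\delta_k^2/k^2\lesssim S_n$. For $k\ge2$ we have $k(k-1)(A_k-A_{k-1})=-2\delta_k$. With $\kappa:=A_{n-1}$, the Cauchy--Schwarz inequality yields $(A_j-\kappa)^2\lesssim S_n/j$ for $1\le j<n$. Hence $(\mu_j-\kappa j)^2\lesssim jS_n+\delta_j^2$. Now sum over $j\le L$.
\end{proof}

To \emph{center at $n$} is to subtract this $\kappa$ from every toll. This replaces $\mu_j$ by $\mu_j-\kappa j$ and does not change $v_j$, $r_j$, or $Y_j$.

\begin{definition}
A triple $(n,L,V)$ is \emph{admissible} if $1\le L\le n$, $v_n\le V$, and $\sum_{i\le j}\mu_i^2\le j^2V/L$ for $1\le j<L$.
\end{definition}

\begin{lemma}\label{modulus}
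If $(n,L,V)$ is admissible, then for every $j\ge0$
\[
\omega(j)^2:=\sum_{n-L\le k<n-j}(\mu_{k+j}-\mu_k)^2\lesssim V\sqrt{jL}.
\]
In particular, $\mu_k$ has variance $\lesssim V$ when $k$ is uniform on $[n-L,n)$.
\end{lemma}

\begin{proof}
We may assume $1\le j<L$. Since $\mu_{k+i}-\mu_k=\mu_i-\Delta(i,k)$, Lemma~\ref{basic}(c,d) gives
\[
\sum_{i\le j}\omega(i)^2\lesssim L\sum_{i\le j}\mu_i^2+j^{3/2}\sum_{k=n-L}^nr_k\lesssim j^{3/2}\sqrt L\,V .
\]
Now average the triangle inequality $\omega(j)\le\omega(i)+\omega(j-i)$ over $0\le i\le j$. The variance in question equals $L^{-2}\sum_{j<L}\omega(j)^2$.
\end{proof}

\section{Sufficiency}\label{s:clt}

\subsection{Higher moments}

Put $V_n:=n\max_{1\le k\le n}v_k/k$.

\begin{proposition}\label{JN}
There is an absolute constant $c>0$ such that, for every toll and every $n$ with $V_n>0$,
\[
\E\exp\bigl(c|X_n-\mu_n|/\sqrt{V_n}\bigr)\le2 .
\]
\end{proposition}

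\begin{proof}
We use the martingale John--Nirenberg inequality \cite[Chapter III]{G}: if a martingale with terminal value $M_\infty$ satisfies $\E[(M_\infty-M_{i-1})^2\mid\mathcal F_i]\le B^2$ for all $i\ge1$, then $\E\exp(c|M_\infty-M_0|/B)\le2$ for an absolute $c>0$.

Center at $n$. Since $S_n\le V_n/n$, the triple $(n',L,CV_n)$ is admissible for all $1\le L\le n'\le n$. So for every $k<n$, by Lemma~\ref{modulus}, the function $g(j):=\mu_j+\mu_{k-j}$ has variance $\lesssim V_n$ under the uniform law on any subinterval of $[0,k]$.

We expose the tree from the root down, one split at a time. Left and right need not be distinguished, so at a node of size $k+1$ we must find $J^*:=\min\{J,k-J\}$. Its probabilities are $\asymp(j+1)^{-3/2}$. Divide its range into the blocks $\{j:2^l\le j+1<2^{l+1}\}$, merging an incomplete last block with its predecessor. Ask for $l=0,1,\dots$ whether $J^*$ lies in block $l$. After the answer ``yes'', locate $J^*$ by repeated bisection. Every possible answer has conditional probability bounded below by an absolute constant.

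At each stage the conditional variance of $g(J^*)$ is $\lesssim V_n$. Within a block this holds because the probabilities are comparable. Suppose instead that we know only that $J^*$ lies in block $l$ or later. Then it holds because the means of $g$ on adjacent blocks differ by $\lesssim\sqrt{V_n}$, while the block probabilities decay geometrically.

Once $J^*$ is known, the unexplored subtrees are independent and their sizes $n_1,n_2,\dots$ add up to at most $n$. They contribute variance $\sum v_{n_i}\le V_n$. So if $\mathcal F_i$ is generated by the first $i$ answers, then $\Var(X_n\mid\mathcal F_i)\lesssim V_n$ for all $i$. The martingale $M_i:=\E(X_n\mid\mathcal F_i)$ also satisfies $(M_i-M_{i-1})^2\lesssim\Var(X_n\mid\mathcal F_{i-1})$, by the lower bound on the probabilities of the answers. The John--Nirenberg inequality therefore applies with $B^2\asymp V_n$.
\end{proof}

\subsection{A central limit theorem}

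\begin{proof}[Proof of Theorem~\ref{main}, (a)$\Rightarrow$(b)]
Constants may here depend on the toll. Apply the uniform convergence theorem and Potter's bounds \cite[Theorems 1.2.1 and 1.5.6]{BGT} to the identity in Lemma~\ref{basic}(a). This gives $v_n\sim nS_n$. Since $S$ is nondecreasing, $V_k\lesssim kS_k$ for all $k$.

Choose integers $h=h_n\to\infty$ with $h=o(n)$ and $S_h\sim S_n$. Let $\mathcal G$ be generated by the splits at all nodes of size greater than $h$. Given $\mathcal G$, there remain independent uniform subtrees of sizes $n_1,\dots,n_K\le h$, and
\[
\E K=1+\sum_{k>h}w_{n,k}\lesssim n/\sqrt h=o(n).
\]
The conditional variance $Q:=\Var(X_n\mid\mathcal G)=\sum_iv_{n_i}$ satisfies
\[
v_n\ge\E Q=\sum_{k\le h}w_{n,k}r_k\ge(n+1)S_h\sim v_n .
\]
Hence $\Var\E(X_n\mid\mathcal G)=o(v_n)$. For each $\eta>0$ we also have $Q\le(1+\eta)nS_n+C_\eta K$. It follows that $Q/v_n\to1$ in $L^1$.

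By Proposition~\ref{JN}, the absolute third central moments of the $K$ subtree functionals have sum
\[
\lesssim\sum_i(n_iS_n)^{3/2}\le\sqrt{h/n}\,(nS_n)^{3/2}=o(v_n^{3/2}).
\]
Lyapunov's theorem, applied conditionally on $\mathcal G$, gives $Y_n\law\Nor(0,1)$. All moments converge by Proposition~\ref{JN}, and (b) holds with $s_n^2=nS_n$ for large $n$.
\end{proof}

\section{Necessity}\label{s:nec}

\subsection{An inequality for characteristic functions}

Given a real $\theta$ and an integer $h\ge1$, write
\[
\phi_k:=\E e^{\ii\theta X_k},\qquad F_k:=b_k\phi_k,\qquad R_k:=\frac14\sum_{h\le j\le k-h}F_jF_{k-j}.
\]
Then $F_{k+1}=\frac14e^{\ii\theta t_{k+1}}\sum_{j=0}^kF_jF_{k-j}$, and $R_k$ collects the splits into two large parts. The next lemma says that where $F$ is small, local averages of $R$ are small too.

\begin{lemma}\label{key}
Let $(n,L,V)$ be admissible, let $1\le\ell\le h\le L$, and let $\mathcal K$ be the set of integers $k$ with $\max\{10h,n-L+\ell\}\le k<n$. There are $q_1,\dots,q_{2h}\ge0$ with sum at most $1$, and $\epsilon_k\ge0$, such that for $k\in\mathcal K$
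\begin{equation}\label{keyineq}
\Bigl|\sum_{0\le d<\ell}u_dR_{k-1-d}\Bigr|\le|F_k|+\sum_{x=1}^{2h}q_x|F_{k-x}|+\epsilon_k\sqrt\ell\max_{0\le d<\ell}|R_{k-1-d}|,
\end{equation}
and
\begin{equation}\label{keyerr}
\frac1L\sum_{k\in\mathcal K}\epsilon_k\lesssim|\theta|\sqrt V\,(\ell/L)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
In a tree of size $k\in\mathcal K$, the nodes of size greater than $k-\ell$ form a path. Let their sizes be $k=Z_0>\dots>Z_{T-1}$. Let $A_i$ be the total toll of all nodes that are not strict descendants of the node of size $Z_i$. For $d<\ell$ the size $k-d$ occurs with probability $w_{k,k-d}\asymp u_d$. Given that it occurs, say as $Z_i$, the subtree there is uniform and independent of $A_i$. Let $a_{k,d}$ be the conditional mean of $e^{\ii\theta A_i}$. Decomposing according to the last node of the path and using \eqref{w}, we get
\[
F_k=\sum_{d<\ell}u_d\,a_{k,d}\Bigl(R_{k-1-d}+\frac12\sum_{\ell-1-d\le j<h}F_jF_{k-1-d-j}\Bigr).
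\]
Let $q_x$ be the sum of $u_db_j/2$ over the pairs $(d,j)$ appearing here with $d+j+1=x$. Then $\sum_xq_x\le\sum_{d<\ell}u_du_{\ell-1-d}=1$, and \eqref{keyineq} holds with
\[
\epsilon_k:=\ell^{-1/2}\sum_{d<\ell}u_d|a_{k,d}-1|\lesssim|\theta|\,\ell^{-1/2}\,\E\sum_{i<T}|A_i| .
\]

To prove \eqref{keyerr}, explore the path in $T$ steps. Each step reveals one split and, if the path continues, the whole subtree that branches off; this subtree has size less than $\ell$. Let $M_i$ be the conditional mean of $X_k-\mu_k$ after $i$ steps. For $i<T$ we have $A_i=M_i+\mu_k-\mu_{Z_i}+t_{Z_i}$. By Lemma~\ref{basic}(d),
\begin{equation}\label{three}
|A_i|\le|M_i|+|\mu_k-\mu_{Z_i-1}|+2\sqrt{r_{Z_i}} .
\end{equation}
By Lemma~\ref{basic}(a,b), a step taken at size $z$ has conditional variance
\[
\lesssim r_z+\sum_{j<\ell}b_jv_j\lesssim r_z+\sqrt\ell\,V/L .
\]
Lemma~\ref{basic}(c) then gives
\[
\sum_{k\in\mathcal K}\E M_T^2\lesssim\sum_{d<\ell}u_d\sum_{k\in\mathcal K}\bigl(r_{k-d}+\sqrt\ell\,V/L\bigr)\lesssim V\sqrt{\ell L}.
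\]
Also $\E T^2\lesssim\sum_{d\le d'<\ell}u_du_{d'-d}\lesssim\ell$. By the inequalities of Cauchy--Schwarz and Doob,
\[
\sum_{k\in\mathcal K}\E\sum_{i<T}|M_i|\lesssim\sqrt{\ell L}\,\bigl(V\sqrt{\ell L}\bigr)^{1/2}.
\]
The other two terms of \eqref{three} contribute
$\lesssim\sum_{d<\ell}u_d\sum_{k\in\mathcal K}(|\mu_k-\mu_{k-d-1}|+\sqrt{r_{k-d}})$.
This obeys the same bound, by Cauchy--Schwarz and Lemmas~\ref{modulus} and~\ref{basic}(c). Thus \eqref{keyerr} holds.
\end{proof}

In the next two subsections we assume that $Y_n\law\Nor(0,1)$. We will use the following consequence.
\begin{quote}
(G) Let an interval $I$ and a real $\theta$ vary so that $\min I\to\infty$ and the average of $\theta^2v_k$ over $I$ stays bounded. Then the average over $I$ of $|\phi_k-\exp(\ii\theta\mu_k-\theta^2v_k/2)|$ tends to $0$.
\end{quote}
This follows from Markov's inequality and the locally uniform convergence of the characteristic function of $Y_k$. It is not affected by centering.

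\subsection{The variance cannot grow abruptly}

\begin{proposition}\label{doubling}
If $Y_n\law\Nor(0,1)$, then $S_{2N}=O(S_N)$.
\end{proposition}

\begin{proof}
Let $B$ be a large absolute integer, let $D:=2B+1$, and let $m$ be large in terms of $B$. Define
\[
y_j:=\max\{n:v_n\le m^j\},\qquad g_j:=y_{j+1}-y_j .
\]
Call $j$ \emph{short} if $g_j\le y_j/(20B^2)$. It suffices to show that only finitely many $j$ are short. Indeed, there is then an integer $a$ with $y_{j+a}\ge4y_j$ for large $j$. Given a large $N$, take the last $j$ with $y_j<N/2$. Lemma~\ref{basic}(b) gives $S_N\gtrsim m^j/N$. Since $y_{j+1+a}\ge2N$, Lemma~\ref{basic}(a) gives $S_{2N}\le m^{j+1+a}/(2N)$.

Suppose, then, that infinitely many $j$ are short.

\emph{Step 1: the gaps $g_j$ are unbounded.} Suppose $g_j\le K$ for all $j$. Fix $a\ge1$ and put $n:=y_j+aK+1$, so that $v_n>m^{j+a}$. With probability at least $b_{aK}/4$ the root has split $(aK,y_j)$. The conditional variance of $X_n$ is then at most $2m^{-a}v_n$ for large $j$. By Chebyshev's inequality, $Y_n$ puts mass $\gtrsim b_{aK}$ on an interval of length $\lesssim m^{-a/2}$. Letting $j\to\infty$ gives $b_{aK}\lesssim m^{-a/2}$ for every $a$, which is false.

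\emph{Step 2: choice of a window.} We claim that for every $C>0$ there are arbitrarily large short $j$ with $y_{j+D}-y_{j+1}>Bg_j+C$. If not, each large short $j$ is followed by some $j'\in(j,j+D)$ with $g_{j'}\le\max\{g_j,C\}$, and this $j'$ is again short. Iterating, we find that all later gaps are at most $B\max\{g_j,C\}+C$, contrary to Step~1.

So along a sequence of short $j\to\infty$, writing $y:=y_j$, we can choose $n=y+L$ with
\[
L\to\infty,\qquad Bg_j\le L\le y/(10B),\qquad v_n\lesssim Bm^{j+D}.
\]
If $y_{j+D}-y\le y/(10B)$, take $n=y_{j+D}$. Otherwise $n':=y+\lfloor y/(10B)\rfloor$ has $S_{n'}\le m^{j+D}/y$, and by Lemma~\ref{basic}(b) some $n\in[y+y/(20B),n']$ will do.

\emph{Step 3: the contradiction.} Center at $y$, and take $\theta^2:=m^{-j-1/2}$ and $h:=\lfloor L/8\rfloor$. By Lemmas~\ref{basic} and~\ref{slope}, $\sum_{i\le a}(\mu_i^2+v_i)\lesssim a^2m^j/y$ for $a<y$. In particular $(y,BL,Cm^j)$ and $(n,L,CBm^{j+D})$ are admissible for an absolute $C$. Put $I:=[y-BL,y)$ and $\zeta:=e^{\ii\theta\bar\mu}$, where $\bar\mu$ is the average of $\mu$ over $I$. Using also Lemmas~\ref{basic}(c) and~\ref{modulus}, we get
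\begin{equation}\label{left}
\sum_{i\le2BL}|\phi_i-1|+\sum_{i\in I}|\phi_i-\zeta|\lesssim BLm^{-1/4}.
\end{equation}
For $i>y+g_j$ we have $\theta^2v_i>\sqrt m$. So (G) and Lemma~\ref{basic}(c) give
\begin{equation}\label{right}
\sum_{y+g_j<i\le n}|\phi_i|\le L\bigl(e^{-\sqrt m/2}+o(1)\bigr).
\end{equation}

Let $n-2h\le k<n$. Then $|R_k|\lesssim b_nL^{-1/2}$. Classify the terms of $R_k$ by their larger index, and measure them in units of $b_nL^{-1/2}$.
\begin{itemize}
\item If the larger index lies in $I$, the smaller runs over $(k-y,k-y+BL]\subseteq[3L/4,2BL]$. By \eqref{left} these terms add up to $c_k\zeta+O(Bm^{-1/4})$ with $c_k\gtrsim1$.
\item The terms with larger index below $I$ add up to $O(B^{-1/2})$.
\item By \eqref{right} and $g_j\le L/B$, the rest add up to $O(B^{-1}+e^{-\sqrt m/2})+o(1)$.
\end{itemize}
With $B$ and then $m$ large enough, $\operatorname{Re}(\bar\zeta R_k)\gtrsim b_nL^{-1/2}$.

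Now take $\ell:=\lceil Lm^{-4D}\rceil$, sum \eqref{keyineq} over $n-h\le k<n$, and divide by $b_n\sqrt{\ell L}$. The terms $F_k$ and $F_{k-x}$ have indices at least $n-3h>y+g_j$. By \eqref{keyerr} and \eqref{right} we obtain, as $j\to\infty$,
\[
1\lesssim m^{2D}e^{-\sqrt m/2}+\sqrt B\,m^{-D/2}.
\]
This is false for large $m$.
\end{proof}

\subsection{Slow variation}

We now multiply $F$ by an exponential weight that makes it large. Lemma~\ref{key} will force its convolution square to be much smaller than a convolution square can be. The argument is in the spirit of Titchmarsh's convolution theorem.

\begin{proof}[Proof of Theorem~\ref{conv}(a)]
Suppose that $S$ is not slowly varying. Since it is nondecreasing, there is $\gamma>0$ with $S_{2N}\ge(1+3\gamma)S_N$ along a sequence $N\to\infty$. All limits are taken along this sequence. Constants may depend on the toll and on the numbers $\gamma,\tau,\epsilon$, but not on the parameter $\lambda$ introduced below.

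\emph{Step 1: the weight.} Put $s:=NS_N$ and $\alpha:=1+2\gamma$. By Proposition~\ref{doubling} and Lemma~\ref{basic}(b) there is $n\in[5N,6N]$ with $v_n\lesssim s$. Center at $n$, so that $(n,n,Cs)$ is admissible. Define
\[
H_k:=\alpha k/N-v_k/s,\qquad 0\le k<n .
\]
Then $H_k\le\alpha k/N$, and Lemma~\ref{basic}(a) gives $H_k\le0$ for $k\ge2N$.

By the identity in Lemma~\ref{basic}(a) and Markov's inequality, the weights $u_ku_{N-k}$ put mass at least $\gamma/(1+\gamma)$ on the $k\le N$ with $v_k\le(1+\gamma)(k+1)S_N$. Their mass outside $[\delta N,(1-\delta)N]$ is $O(\sqrt\delta)$. So for a small fixed $\delta>0$, a positive proportion of the indices $k$ have $H_k\ge\gamma\delta/2$.

Pass to a subsequence along which the empirical distribution of $\max\{H_k,0\}$, $0\le k<n$, converges. Let $\tau$ be the largest point in the support of the limit; thus $0<\tau\le2\alpha$. Put $\epsilon:=\tau/(20\alpha)$ and $h:=\lfloor\epsilon N\rfloor$.

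Fix a large $\lambda$ and take $\theta^2:=2\lambda/s$. The estimates that follow hold for $N$ large in terms of $\lambda$. For $h\le k<n$ let
\[
G_k:=N^{3/2}F_ke^{\lambda\alpha k/N},\qquad \widetilde G_k:=N^{3/2}b_k\exp\bigl(\ii\theta\mu_k+\lambda\min\{H_k,\tau\}\bigr),
\]
and let both vanish for other integers $k$. Write $\|f\|:=N^{-1}\sum_k|f_k|$. Both sequences are bounded for fixed $\lambda$. By (G) and the definition of $\tau$,
\begin{equation}\label{size}
\|G-\widetilde G\|\to0,\qquad |\widetilde G_k|\lesssim e^{\lambda\tau},\qquad \|\widetilde G\|\gtrsim e^{0.99\lambda\tau}.
\end{equation}
For the last bound, note that $H_k\ge0.99\tau$ implies $k\ge h$.

\emph{Step 2: $\widetilde G$ does not oscillate rapidly.} We claim that
\begin{equation}\label{smooth}
\|\widetilde G_{\cdot+j}-\widetilde G\|\lesssim\lambda e^{\lambda\tau}(|j|/N)^{1/4}\qquad(j\in\mathbb Z).
\end{equation}
We may assume $1\le j\le N$. If $h\le k<n-j$, then
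\[
|\widetilde G_{k+j}-\widetilde G_k|\lesssim e^{\lambda\tau}\bigl(\lambda j/N+|\theta|\,|\mu_{k+j}-\mu_k|+\lambda|v_{k+j}-v_k|/s\bigr),
\]
and only $O(j)$ other $k$ contribute. Lemma~\ref{modulus} handles the term in $\mu$. Set $u_d:=0$ for $d<0$. Then \eqref{var} gives
\[
\sum_{k<n-j}|b_{k+j}v_{k+j}-b_kv_k|\le S_n\sum_{d\in\mathbb Z}|u_{d+j}-u_d|\lesssim S_N\sqrt j .
\]
With Lemma~\ref{basic}(b), this yields $N^{-1}\sum_{h\le k<n-j}|v_{k+j}-v_k|\lesssim s\sqrt{j/N}$. This proves \eqref{smooth}.

\emph{Step 3: the low frequencies of $G$ are small.} Let $P_k:=N^{-1}\sum_jG_jG_{k-j}$. For $k<n$ we have $P_k=4N^2R_ke^{\lambda\alpha k/N}$. Replacing $G$ by $\widetilde G$ changes $P_k$ by $o(1)$, uniformly in $k$. Hence $|P_k|\lesssim e^{2\lambda\tau}$ for all $k$. Moreover
\begin{equation}\label{ends}
|P_k|\lesssim e^{\lambda\tau}\qquad\text{if }k\le10h\text{ or }k\ge4N .
\end{equation}
In the first case $H_j+H_{k-j}\le10\alpha\epsilon<\tau$. In the second, one of $H_j,H_{k-j}$ is at most $0$.

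Take $\ell:=\lceil Ne^{-\lambda\tau}\rceil$, and for $0\le d<\ell$ put $\pi_d:=\ell^{-1/2}u_de^{\lambda\alpha(d+1)/N}$. Then $\sum\pi_d\asymp1$. Let $U_k:=\sum_{d<\ell}\pi_dP_{k-1-d}$. Multiplying \eqref{keyineq} by $4N^2\ell^{-1/2}e^{\lambda\alpha k/N}$ gives, for $10h\le k<n$,
\[
|U_k|\lesssim\sqrt{N/\ell}\;e^{2\lambda\alpha\epsilon}\Bigl(|G_k|+\sum_xq_x|G_{k-x}|\Bigr)+\epsilon_ke^{2\lambda\tau}.
\]
The other $O(N)$ nonzero values of $U_k$ are covered by \eqref{ends}. By \eqref{keyerr} and \eqref{size},
\[
\|U\|\lesssim e^{(1/2+1/10+1)\lambda\tau}+\sqrt\lambda\,e^{(2-1/4)\lambda\tau}+e^{\lambda\tau}\lesssim\sqrt\lambda\,e^{7\lambda\tau/4}.
\]
Write $\widehat f(\xi):=N^{-1}\sum_kf_ke^{\ii\xi k/N}$. Then $|\widehat U(\xi)|=|\widehat G(\xi)|^2\,|\sum_d\pi_de^{\ii\xi d/N}|$, and the last factor is $\gtrsim1$ when $|\xi|\le N/\ell$. Therefore
\begin{equation}\label{low}
|\widehat G(\xi)|\lesssim\lambda^{1/4}e^{7\lambda\tau/8}\qquad\text{for }|\xi|\le\Xi:=e^{\lambda\tau/10}.
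\end{equation}
By \eqref{size}, the same bound holds for $\widetilde G$.

\emph{Step 4: conclusion.} The Fej\'er kernel
\[
\Phi_j:=\frac1{2\pi N}\int_{-\Xi}^\Xi\Bigl(1-\frac{|\xi|}\Xi\Bigr)e^{-\ii\xi j/N}\,d\xi
\]
is a probability distribution on $\mathbb Z$ with $\Phi_j\lesssim\min\{\Xi/N,\,N/(\Xi j^2)\}$. By \eqref{smooth}, $\|\widetilde G-\Phi*\widetilde G\|\lesssim\lambda e^{\lambda\tau}\Xi^{-1/4}$. By \eqref{low}, $|(\Phi*\widetilde G)_k|\lesssim\Xi\lambda^{1/4}e^{7\lambda\tau/8}$ for every $k$. Since $\widetilde G$ is supported on at most $6N$ points,
\[
\|\widetilde G\|\lesssim\lambda e^{39\lambda\tau/40}.
\]
For large $\lambda$ this contradicts \eqref{size}. Thus $S$ is slowly varying.

It follows that $\sum_{k\le N}u_ku_{N-k}S_k\sim S_N$ as $N\to\infty$ through all integers. By Lemma~\ref{basic}(a), the nonnegative numbers $v_k/(k+1)-S_k$ then have weighted sum $o(S_N)$. Every weight is $\gtrsim1/N$. So for each $\eta>0$ only $o(N)$ indices $k\le N$ have $v_k>(1+\eta)kS_k$. Letting $\eta\to0$ slowly gives the exceptional set.
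\end{proof}

\subsection{General norming sequences}

\begin{proof}[Proof of Theorem~\ref{main}, (b)$\Rightarrow$(a)]
Constants may depend on the toll and on $(s_n)$. Chebyshev's inequality gives $s_n^2\lesssim v_n$ for large $n$. In the other direction,
\begin{equation}\label{PZ}
V_k\lesssim v_k\quad\text{implies}\quad v_k\lesssim s_k^2 .
\end{equation}
Indeed, Proposition~\ref{JN} then bounds $\E Y_k^4$. By the Paley--Zygmund inequality, two independent copies of $X_k$ differ by at least $\sqrt{v_k}$ with probability bounded below. But their difference divided by $s_k$ is tight.

We claim that $V_n\lesssim v_n$ for large $n$. Choose $k\le n$ with $V_n=nv_k/k$. If $k$ is less than a fixed constant, then $V_n\lesssim n\lesssim v_n$. Otherwise note that $V_k=v_k$, so $v_k\lesssim s_k^2$ by \eqref{PZ}. If $2k>n$, then $V_n\lesssim s_k^2\le s_n^2\lesssim v_n$. If $2k\le n$, then by Lemma~\ref{basic}(b)
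\[
v_k\lesssim s_k^2\lesssim\min_{k\le i\le2k}v_i\lesssim kS_n ,
\]
and so $V_n\lesssim nS_n\le v_n$. This proves the claim.

Now \eqref{PZ} gives $v_n\asymp s_n^2$, and by Proposition~\ref{JN} each moment of $(X_n-\mu_n)/s_n$ is bounded. Tightness forces $(a_n-\mu_n)/s_n$ to be bounded, so the moments converge in (b). Hence $a_n-\mu_n=o(s_n)$, $s_n^2\sim v_n$, and $Y_n\law\Nor(0,1)$. By Theorem~\ref{conv}(a), $S$ is slowly varying and $s_n^2\sim nS_n$ outside a set of density zero. Since $s_n$ is monotone, this relation holds through all $n$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Preliminaries}

The following test is convenient for checking condition (a) of Theorem~\ref{main}.

\begin{lemma}\label{test}
If $r_n=o(\sqrt n\,S_n)$, then $S$ is slowly varying and $v_n\sim nS_n$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. Uniformly for $\eta n<k\le n$ we have $b_kr_k=o(S_n/n)$, so $S$ is slowly varying. In $v_n=(n+1)\sum_kb_kr_ku_{n-k}/u_n$ these $k$ contribute $o(nS_n)$, and the others at most $(1+O(\eta))(n+1)S_n$. The lower bound is Lemma~\ref{basic}(a).
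\end{proof}

Next we express $\Delta$ through the increments $d_a:=t_a-t_{a-1}$, where $t_0:=0$. For $1\le a\le n$ let
\[
\rho_a(n):=\frac{(n+1-a)u_{n+1-a}}{nu_n}=\prod_{i=n+1-a}^{n-1}\frac{2i}{2i+1},
\]
and let $\rho_a(n):=0$ for $a>n$. Taking differences in $a$ shows that $\sum_{k\ge a}w_{n,k}=2u_an\rho_a(n)$. Hence
\begin{equation}\label{mean}
\mu_n=2n\sum_{a\ge1}d_au_a\rho_a(n).
\end{equation}
The product shows that $\rho_a(n)$ is nondecreasing in $n$ and that $0\le1-\rho_a(n)\lesssim a/n$. Writing $\bar a:=n+1-a$, we also have, for $2\le a\le n$,
\[
\rho_a(n)\asymp\sqrt{\bar a/n},\qquad \rho_a(n)-\rho_a(n-1)\le\frac{\rho_a(n)}{2\bar a-1}\lesssim(n\bar a)^{-1/2}.
\]
For $j\le k$ and $j+k=n$ we therefore get
\begin{equation}\label{Delta}
-\Delta(j,k)=2\sum_{a=2}^nd_au_a\Gamma_a,\qquad \Gamma_a:=j[\rho_a(n)-\rho_a(j)]+k[\rho_a(n)-\rho_a(k)],
\end{equation}
with
\begin{equation}\label{Gamma}
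0\le\Gamma_a\lesssim\min\bigl\{a,\ \sqrt{n/\bar a}\,\min\{j,\bar a\}\bigr\}.
\end{equation}
Treating $a\le n/2$ and $a>n/2$ separately, we find $\sum_{1\le j\le n/2}j^{-3/2}\Gamma_a^2\lesssim a^{3/2}$. Minkowski's inequality then gives, for every toll,
\begin{equation}\label{upper}
\sqrt{r_{n+1}}\lesssim\sum_{a=2}^n|d_a|\,a^{1/4}.
\end{equation}

\subsection{Monotone toll functions}

\begin{proof}[Proof of Theorem~\ref{mono}]
Put $\omega_i:=|t_{2^{i+1}}-t_{2^i}|$, $\Omega_i:=\sum_{l\le i}\omega_l^2$, and $\eta_i:=\sum_{l\le i}2^{(l-i)/4}\omega_l^2$. By \eqref{upper} and Cauchy--Schwarz,
\begin{equation}\label{m1}
r_k\lesssim\sqrt k\,\eta_i\quad(2^i<k\le2^{i+1}),\qquad\text{whence}\qquad S_{2^{i+1}}\lesssim\Omega_i .
\end{equation}
For a lower bound, let $K:=2^i$, $n\ge4K$, and $K/2\le j\le K$. If $K<a\le2K$, then $\Gamma_a\ge j\rho_a(n)\gtrsim K$. All terms in \eqref{Delta} have the same sign, so $|\Delta(j,n-j)|\gtrsim\sqrt K\,\omega_i$. Lemma~\ref{basic}(d) gives $r_{n+1}\gtrsim\sqrt K\,\omega_i^2$, and thus
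\begin{equation}\label{m2}
\omega_i^2\lesssim S_{2^{i+3}}-S_{2^{i+2}} .
\end{equation}

If $Y_n\law\Nor(0,1)$, then $S$ is slowly varying by Theorem~\ref{conv}(a). So \eqref{m2} and \eqref{m1} give $\omega_i^2=o(S_{2^{i+1}})=o(\Omega_i)$, which is \eqref{feller}.

Conversely, \eqref{feller} implies $\eta_i=o(\Omega_i)$ and $\Omega_i\sim\Omega_{i-3}$, while $\Omega_{i-3}\lesssim S_{2^i}$ by \eqref{m2}. So \eqref{m1} gives $r_k=o(\sqrt k\,S_k)$. Now apply Lemma~\ref{test} and Theorem~\ref{main}.
\end{proof}

\subsection{Generalized shape functionals}

\begin{proof}[Proof of Theorem~\ref{slow}]
Constants may depend on the toll. We have $C_0=2\sum_ad_au_a$, and $\rho_a(n)\to\sqrt{(1-x)_+}$ when $a/n\to x$. By \eqref{mean}, Potter's bounds, and dominated convergence,
\[
C_0n-\mu_n=2n\sum_ad_au_a[1-\rho_a(n)]\sim\frac{2\sqrt n\,\Lambda(n)}{\sqrt\pi}\int_0^\infty\frac{1-\sqrt{(1-x)_+}}{x^{3/2}}\,dx=2\sqrt{\pi n}\,\Lambda(n).
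\]
So if $j/n\to x\in(0,1)$, then
\[
\Delta(j,n-j)\sim-2\sqrt{\pi n}\,\Lambda(n)\,(\sqrt x+\sqrt{1-x}-1).
\]
Potter's bounds also give $|d_a|\lesssim a^{-1}(n/a)^{1/10}\Lambda(n)$ for $a\le n$. With \eqref{Delta} and \eqref{Gamma} this yields $|\Delta(j,n-j)|\lesssim\Lambda(n)n^{1/10}j^{2/5}$ for $j\le n/2$. Hence the squared mean of $\Delta(J,n-J)$ is $O(n^{1/5}\Lambda^2(n))$, and dominated convergence applies to its second moment. We obtain
\[
b_nr_n\sim\frac{\Lambda^2(n)}n\int_0^1\frac{(\sqrt x+\sqrt{1-x}-1)^2}{[x(1-x)]^{3/2}}\,dx .
\]
The substitution $\sqrt x=2z/(1+z^2)$ turns the integral into $4\int_0^1(1+z^2)(1+z)^{-2}\,dz=8(1-\ln2)$.

Slow variation implies $\Lambda^2(n)=o(\sum_{k\le n}\Lambda^2(k)/k)$, and so $\Lambda^2(n)=o(S_n)$. Thus Lemma~\ref{test} applies, and $C_0n-\mu_n=o(\sqrt{v_n})$. Theorem~\ref{main} completes the proof.
\end{proof}

\subsection{Oscillating toll functions}

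\begin{example}
If $t_n-t_{n-1}=O(1/n)$, then $r_n=O(\sqrt n)$ by \eqref{upper}, and so $v_n=O(nS_n)$ by \eqref{var}. If in addition $v_n/n$ is unbounded, then $S_n\to\infty$, Lemma~\ref{test} applies, and $X_n$ is asymptotically normal. The real and imaginary parts of the imaginary powers studied in \cite{FJW} are of this kind.
\end{example}

\begin{example}
Let $t_n=(-1)^nn^\alpha$ with $\alpha>0$. By \eqref{w}, $\sum b_n\mu_nz^n=(1-z)^{-1/2}\sum b_nt_nz^n$. The last series is a Hadamard product whose only dominant singularity is at $-1$. Singularity analysis \cite[Chapter 4]{K} gives $\mu_n=\kappa n+(2^{-1/2}+o(1))t_n$ for a constant $\kappa$. Hence $r_n$ has exact order $n^{2\alpha}$, the lower bound coming from $J=1$. By Lemma~\ref{test} and Theorems~\ref{main} and~\ref{conv}(a), $Y_n\law\Nor(0,1)$ if and only if $\alpha\le1/4$.
\end{example}

\subsection{An exceptional toll function}

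Extra variance can be produced near isolated values of $n$ by many nearly independent contributions close to the root.

\begin{proof}[Proof of Theorem~\ref{conv}(b)]
Let $X^0_n$ be induced by a nonzero toll of finite support. By \eqref{w} its mean is $\kappa n+O(1)$, so its sequence $(r_n)$ is bounded. By Lemma~\ref{test} it is asymptotically normal with variance $\sim\gamma n$ for some $\gamma>0$.

We will prove the following, with an absolute $c_0>0$. Given $\eta>0$, for all large $N$ there is a toll supported in $(N-\sqrt N,N]$, inducing a functional $W_n$, such that $X^0_n+W_n$ has
\begin{enumerate}[(i)]
\item standardized law within L\'evy distance $\eta$ of $\Nor(0,1)$ for all $n\ge N/2$;
\item variance at least $(\gamma+c_0)N$ for $n=N$;
\item variance at most $(\gamma+\eta)n$ for all $n\ge2N$.
\end{enumerate}
Apply this repeatedly with $\eta=2^{-l}$ and $N=N_l\ge10N_{l-1}$, each time absorbing $W$ into $X^0$. The successive values of $\gamma$ stay bounded. The resulting toll has $Y_n\law\Nor(0,1)$, while the ratio of $v_{N_l}/N_l$ to $v_{2N_l}/(2N_l)$ does not tend to $1$.

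For the construction, fix an integer $p$ and put, for $1\le i\le p$,
\[
\ell_i:=\lfloor N^{i/(2p)}\rfloor,\qquad \xi_i:=\ell_i^{-1/2}\,\#\{\text{nodes with size in }(N-\ell_i,N]\},\qquad W_n:=\sqrt{N/p}\sum_{i=1}^p\xi_i .
\]
We let $N\to\infty$. For $n\le N-\sqrt N$ we have $W_n=0$.

Suppose $n\ge N+N^{2/3}$. Counting as for \eqref{w}, the expected number of ordered pairs of disjoint subtrees of sizes $k$ and $k'$, where $k+k'\le n$, is
\[
b_kb_{k'}(n-k-k')u_{n-k-k'}/b_n\le w_{n,k}w_{n,k'} .
\]
The inequality holds because $ju_j$ increases and $u_j$ decreases. So $\ell_i\Var\xi_i$ is at most the expected number of ordered nested pairs among the subtrees counted. This gives
\[
\Var\xi_i\lesssim\E\xi_i\lesssim\sqrt{\ell_i}\,(n/N)^{3/2}(n-N)^{-1/2}.
\]
Thus $\Var W_n\lesssim pN^{-1/12}n$, which gives (iii), and (i) in this range.

It remains to treat $N-\sqrt N<n<N+N^{2/3}$. The nodes of size greater than $N-\sqrt N$ form a path, whose length $T$ has $\E T^2\lesssim N^{2/3}$. The splits along this path determine $W_n$. Given them, $X^0_n$ has mean $\kappa n+O(T)$. Its fluctuation comes from two independent subtrees of total size $N+O(N^{2/3})$ and from others of total size $O(N^{2/3})$. By the Markov property along the path, each moment of each $\xi_i$ is bounded, uniformly in $p$. Hence $(X_n^0-\kappa n)/\sqrt N$ is asymptotically $\Nor(0,\gamma)$, and it is asymptotically independent of, and uncorrelated with, $W_n/\sqrt N$.

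Along the path, the differences between $n$ and the successive sizes are within total variation distance $o(1)$ of a stopped renewal process with $\mathbf P(\text{step}=j+1)=b_j/2$. Indeed, the likelihood ratio of a trajectory ending at size $z$ is $(b_z/b_n)(1+O(N^{-1/3}))=1+o(1)$. The step has tail $u_j\sim(\pi j)^{-1/2}$. So the number of renewals before $\ell$, divided by $\sqrt\ell$, converges in law to a nondegenerate variable $\xi$ \cite[Section XI.5]{F}. The limits for $\ell_1,\dots,\ell_p$ are independent: restart the process on passing each $\ell_i$, and use $\ell_{i+1}/\ell_i\to\infty$.

Any sequence of pairs $(N,n)$ in this range has a subsequence along which every $i$, with at most one exception, satisfies either $\ell_i=o(|n-N|)$ or $|n-N|=o(\ell_i)$. In the first case $\E\xi_i\to0$ by \eqref{w}. In the second, $\xi_i$ differs by $o(1)$ in $L^1$ from $\ell_i^{-1/2}$ times the number of nodes of size greater than $n-\ell_i$. So every limit law of $(W_n-\E W_n)/\sqrt N$ is that of $p^{-1/2}(\Sigma+Z)$, where $\Sigma$ is a sum of at most $p$ independent copies of $\xi-\E\xi$ and $Z$ is centered with variance $\lesssim1$. The variances converge too.

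Add an independent $\Nor(0,\gamma)$ variable to $p^{-1/2}(\Sigma+Z)$ and standardize. By the classical central limit theorem the result tends to $\Nor(0,1)$ as $p\to\infty$, uniformly in the number of terms of $\Sigma$. Choosing $p$ and then $N$ large gives (i). For $n=N$ all $p$ terms are present, and (ii) holds with $c_0=\frac12\Var\xi$.
\end{proof}

\end{document}
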